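\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\chd}{\mathrm{ch}^{\mathrm{tr}}}
\newcommand{\dpd}{\chi^{\mathrm{tr}}_{\mathrm{DP}}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Degree-truncated DP-colouring of graphs on surfaces\\ and of minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
In degree-truncated $k$-colouring, each vertex $v$ has a list of only $\min\{k,d(v)\}$ colours. Richter's problem concerns the least $k$ that suffices for all $3$-connected non-complete planar graphs. We solve the corresponding problem on all but finitely many surfaces. If the Euler genus $g$ is sufficiently large, the least such $k$ is exactly the Heawood number
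\[
 H(g)=\left\lfloor\frac{7+\sqrt{1+24g}}2\right\rfloor,
\]
both for list colouring and for DP-colouring. The earlier bound of Zhou, Zhu and Zhu is $O(g^3)$.

We also prove that, for all fixed $s\ge2$ and $h\ge s+2$, the threshold for $s$-connected $\{K_h,K_{s,t}\}$-minor-free graphs other than cycles and complete graphs is $\Theta(\sqrt t)$. For DP-colouring with $s=2$ and $h=4$, this is a recent theorem of Zhou.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple. Given $f:V(G)\to\mathbb Z_{\ge0}$, the graph $G$ is \emph{$f$-choosable} if it can be properly coloured from any lists with $|L(v)|\ge f(v)$ for all $v$. By a theorem of Borodin~\cite{Borodin} and of Erd\H{o}s, Rubin and Taylor~\cite{ERT}, lists of size $d_G(v)$ suffice for a connected graph unless all its blocks are complete graphs or odd cycles. On the other hand, lists of a constant size $k$ suffice for the graphs on any fixed surface. Degree truncation gives each vertex the smaller of these two amounts: $G$ is \emph{degree-truncated $k$-choosable} if it is $f$-choosable for
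\[
 f(v)=\min\{k,d_G(v)\}.
\]

We work in the more general setting of DP-colouring, due to Dvo\v{r}\'ak and Postle~\cite{DP}. A \emph{DP-cover} $(L,M)$ of $G$ consists of disjoint lists $L(v)$ and, for each edge $uv$, a matching $M_{uv}$ between $L(u)$ and $L(v)$. An \emph{$(L,M)$-colouring} selects a colour from every list so that no two selected colours are matched. The graph is \emph{degree-truncated DP-$k$-colourable} if such a selection exists whenever $|L(v)|\ge\min\{k,d_G(v)\}$ for all $v$. For a class $\cG$, let $\chd(\cG)$ be the least $k$ such that all its members are degree-truncated $k$-choosable, and define $\dpd(\cG)$ in the same way for DP-colouring. Every list assignment yields a DP-cover, so $\chd(\cG)\le\dpd(\cG)$.

A \emph{GDP-tree} is a connected graph in which each block is a complete graph or a cycle. These are exactly the connected graphs having an uncolourable DP-cover with $|L(v)|\ge d_G(v)$ for all $v$~\cite{BKP,KO}, so they have to be excluded. Some connectivity is also needed, since the planar graph $K_{2,k^2}$ is not degree-truncated $k$-choosable.

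The subject began with Richter's question whether $k=6$ suffices for list colouring all $3$-connected non-complete planar graphs; see~\cite{Hutchinson}. Zhou, Zhu and Zhu~\cite{ZZZ} answered it in the negative and proved that $k=16$ suffices, even for DP-colouring. Jiang, Xu, Xu and Zhu~\cite{JXXZ} placed the list threshold between $9$ and $12$, and later work, reported in~\cite{Zhou}, leaves only the values $10$ and $11$.

For a closed surface $\Sigma$ of Euler genus $g$, let $\cG_\Sigma$ be the class of $3$-connected non-complete graphs that embed in $\Sigma$. It was proved in~\cite{ZZZ} that $\dpd(\cG_\Sigma)$ is finite. That proof, applied with the excluded minor $K_{3,2g+3}$, gives the bound $O(g^3)$. Without truncation, the Map Colour Theorem~\cite{Ringel} says that the number of colours needed on $\Sigma$ is the Heawood number $H(g)=\lfloor(7+\sqrt{1+24g})/2\rfloor$, provided that $g\ge1$ and $\Sigma$ is not the Klein bottle. Dean and Hutchinson~\cite{DH} showed that lists of size $H(g)$ still suffice when some vertices, at mutual distance at least four, are precoloured. Our main result is that the Heawood number also survives degree truncation, where the vertices with short lists may lie anywhere.

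\begin{theorem}\label{thm:main}
There is a constant $g_0$ such that every surface $\Sigma$ of Euler genus $g\ge g_0$ satisfies
\[
 \chd(\cG_\Sigma)=\dpd(\cG_\Sigma)=H(g).
\]
\end{theorem}

A restriction on $g$ is necessary, because the planar example of~\cite{JXXZ} contradicts the conclusion whenever $H(g)\le8$. Our proof gives a very large $g_0$, and we do not determine the thresholds of the remaining surfaces.

Our second result concerns excluded minors. Hutchinson~\cite{Hutchinson} showed that $k=5$ suffices for list colouring the $2$-connected maximal outerplanar graphs other than $K_3$. Lo, Wang, Zhou and Zhu~\cite{LWZZ} obtained the same bound for DP-colouring all $2$-connected $K_{2,4}$-minor-free graphs that are not GDP-trees. In general, $s$-connected $K_{s,t}$-minor-free graphs other than GDP-trees have threshold $O_s(t^3)$~\cite{ZZZ}. Let $\cG_{s,t,h}$ consist of those graphs in this last class that have no $K_h$ minor. Zhou~\cite{Zhou} recently proved that
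\[
 \lfloor2\sqrt{2t}\rfloor\le\dpd(\cG_{2,t,4})\le\lceil4\sqrt{2t}\rceil\qquad(t\ge3),
\]
using an induction on the degree-two vertices of $K_4$-minor-free graphs. We show that the square-root order has nothing to do with this special structure, although our constants are weaker in that case.

\begin{theorem}\label{thm:minor}
For every $s\ge2$ there is a constant $C_s$ such that, for all $h\ge s+2$ and $t\ge s+1$,
\[
 \sqrt{\frac{t-s+1}2}<\chd(\cG_{s,t,h})\le\dpd(\cG_{s,t,h})\le C_s\,(h^2\log h)\sqrt t.
\]
In particular, both parameters are $\Theta(\sqrt t)$ for fixed $s$ and $h$.
\end{theorem}

Thus the bound $O(\sqrt t)$ holds inside every fixed proper minor-closed class. The range of $h$ is best possible: since $K_{s,s}$ has a $K_{s+1}$ minor, the class $\cG_{s,t,h}$ does not depend on $t\ge s$ when $h\le s+1$.

Both proofs regard a connected set $Q$ of vertices of degree less than $k$ as a constraint on the colours of its neighbours. We use two devices from~\cite{ZZZ}. One is to colour a neighbour of $Q$ so that some vertex of $Q$ loses no colour. The other is to colour a non-cut vertex of $Q$ once all its neighbours outside $Q$ are coloured. From these we derive a counting lemma: if only $j$ neighbours of $Q$ remain uncoloured, the number of bad ways to colour them is bounded in terms of $j$ and the clique number of $Q$.

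For Theorem~\ref{thm:minor} we take $j=2$ and, following Zhou~\cite{Zhou}, avoid colours that lie in many bad pairs. The new ingredient is an ordering in which each vertex is the second last neighbour of only $O_s(t)$ constraints. For Theorem~\ref{thm:main} we reduce the problem to $O(k)$ vertices and colour them at random. Euler's formula and random colouring were combined for a related problem by Dvo\v{r}\'ak, Esperet, Kang and Ozeki~\cite{DEKO}. The difficulty here is that there may be no spare colour, since $G$ can contain $K_k$ with a constraint in each face. We overcome it by randomising the order of the vertices as well as their colours.

\section{Two lower bounds}\label{sec:lower}

\begin{lemma}\label{lem:lower-surface}
If $\Sigma$ has Euler genus $g\ge3$, then $\chd(\cG_\Sigma)\ge H(g)$.
\end{lemma}
\begin{proof}
The complete graph on $H(g)$ vertices embeds in $\Sigma$~\cite{Ringel}. Take edges $va,vb$ that are consecutive around $v$, and insert between them a new vertex adjacent to $v,a,b$. The resulting graph belongs to $\cG_\Sigma$ and has no proper colouring with $H(g)-1$ colours.
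\end{proof}

The next construction arranges copies of the example $K_{s,k^s}$ from~\cite{ZZZ}, split according to the colours of $s-2$ vertices, along a cycle. Zhou~\cite{Zhou} similarly uses one segment of a fan for each colour of its centre.

\begin{lemma}\label{lem:lower-minor}
Let $s\ge2$, $k\ge1$ and $t\ge2k^2+s-1$. Some graph in $\cG_{s,t,s+2}$ is not degree-truncated $k$-choosable.
\end{lemma}
\begin{proof}
Take a cycle $C$ of length $3k^{s-2}$. For each edge $uv$ of $C$, add $k^2$ vertices with neighbourhood $\{u,v\}$. The resulting graph $B$ is $2$-connected and has no $K_4$ minor.

Suppose $B$ has a $K_{2,n}$ minor with $n\ge3$, and let $X,Y$ be the branch sets on the side of size two. A branch set that misses $C$ is a single added vertex, so $X$ and $Y$ both meet $C$. The two neighbours of an added vertex are adjacent. Hence every branch set meeting $C$ does so in an arc, and adjacent such branch sets have adjacent arcs. Consider either of the two paths of $C$ that link the arc of $X$ to the arc of $Y$. If it has internal vertices, it accounts for at most one of the other $n$ branch sets. If it is a single edge, it accounts for at most $k^2$ of them. Therefore $n\le2k^2$.

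Let $G$ be obtained by joining every vertex of $B$ to a new clique $W$ of size $s-2$. Then $G$ is $s$-connected and is not a GDP-tree. At most $s-2$ branch sets of any minor meet $W$, so $G$ has neither a $K_{s+2}$ minor nor a $K_{s,t}$ minor.

Give the vertices of $V(C)\cup W$ disjoint lists of size $k$. Assign each of the $k^{s-2}$ colourings $\psi$ of $W$ to three edges of $C$, using each edge once. If $\psi$ is assigned to $uv$, give the vertices added on $uv$ the lists $\{a,b\}\cup\psi(W)$, where $(a,b)$ runs through $L(u)\times L(v)$. These vertices have degree $s$ and lists of size $s$. Every colouring of $V(C)\cup W$ exhausts one of their lists.
\end{proof}

Taking $k=\lfloor\sqrt{(t-s+1)/2}\rfloor$ gives the lower bound in Theorem~\ref{thm:minor}.

\section{A counting lemma}\label{sec:count}

We identify a vertex set with the subgraph it induces. We write $e(X)$ for the number of edges in $X$, $d_X(v)$ for the number of neighbours of $v$ in $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

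Fix $k$ and a DP-cover $(L,M)$ of $G$. For the upper bounds we may assume that $|L(v)|=f(v)=\min\{k,d_G(v)\}$ for all $v$. A vertex is \emph{low} if its degree is less than $k$, and \emph{high} otherwise. A \emph{colouring} of a vertex set always means an $(L,M)$-colouring of the induced subgraph.

Let $\phi$ be a colouring of some of the vertices. For an uncoloured vertex $v$, let $L_\phi(v)$ be the set of colours in $L(v)$ not matched to a colour used by $\phi$, and let $d_\phi(v)$ be the number of uncoloured neighbours of $v$. The difference $|L_\phi(v)|-d_\phi(v)$ does not decrease as other vertices are coloured. In particular, it is nonnegative if $v$ is low. We call a low vertex \emph{saved} if this difference is positive. A low vertex $u$ becomes saved when a neighbour receives a colour that is not matched to any colour of $L_\phi(u)$.

\begin{lemma}\label{lem:extend}
Let $Q$ be a connected set of low vertices left uncoloured by $\phi$. Then $\phi$ extends to $Q$ if $Q$ contains a saved vertex, if $N(Q)$ contains an uncoloured vertex, or if $Q$ is not a GDP-tree.
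\end{lemma}
\begin{proof}
We have $|L_\phi(v)|\ge d_Q(v)$ on $Q$. In the first two cases the inequality is strict at some vertex $u$, and we colour greedily in order of decreasing distance from $u$ in $Q$. The third case is the theorem of~\cite{BKP,KO} quoted in the introduction.
\end{proof}

\begin{lemma}\label{lem:few}
Let $k\ge s$, and let $G$ be $s$-connected and not a GDP-tree. If $G$ has fewer than $s$ high vertices, then $G$ has a colouring.
\end{lemma}
\begin{proof}
If no vertex is high, use Lemma~\ref{lem:extend}. Otherwise the low vertices form a nonempty connected set, and some high vertex $x$ has a low neighbour $u$. Since $|L(x)|>|L(u)|$, we can colour $x$ so as to save $u$. Colour the other high vertices greedily and apply Lemma~\ref{lem:extend}.
\end{proof}

We may therefore assume that there are at least $s$ high vertices. Note that if $G$ is $s$-connected and $|A|\ge s$, then every component of $G-A$ has at least $s$ neighbours.

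Let $Q$ be a connected set of low vertices. A colouring \emph{blocks} $Q$ if it colours all of $N(Q)$, colours no vertex of $Q$, and does not extend to $Q$. This depends only on the colours on $N(Q)$. Let $w_Q$ be the clique number of $Q$, and put $\omega_Q=\max\{3,w_Q\}$.

\begin{lemma}\label{lem:count}
Let $Q$ be a connected set of low vertices left uncoloured by $\phi$. Let $X$ be the set of uncoloured vertices in $N(Q)$, put $j=|X|$, and let $n$ be the number of extensions of $\phi$ to $X$ that block $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d_X(u)\le\Delta$ for every $u\in Q$, then
\[
 n\le\prod_{i=1}^j\bigl(\omega_Q-1+\min\{i,\Delta\}\bigr).
\]
In particular, we always have $n\le(\omega_Q+j-1)^j$.
\item If $X=\{z\}$, then $n\le d_Q(z)$ and $n\le7+d_U(z)$, where $U$ is the union of the $8$-vertex cliques of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction on $j+|Q|$; the case $j=0$ is trivial. By Lemma~\ref{lem:extend}, we may assume that $Q$ is a GDP-tree with no saved vertex. Let $u$ be a non-cut vertex of $Q$. It lies in a single block, so $d_Q(u)\le\omega_Q-1$.

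Suppose $u$ has no neighbour in $X$. Then $Q\ne\{u\}$, so $L_\phi(u)$ is nonempty. Colour $u$ from this set. Its colour is compatible with every extension of $\phi$ to $X$, and each extension that blocked $Q$ now blocks the connected set $Q-u$. The uncoloured neighbours of $Q-u$ still form $X$, so induction applies.

Suppose instead that $u$ has a neighbour $x\in X$. A blocking extension does not save $u$, so the colour of $x$ is matched to a colour of $L_\phi(u)$. This leaves at most
\[
 |L_\phi(u)|=d_Q(u)+d_X(u)\le\omega_Q-1+\min\{j,\Delta\}
\]
choices at $x$. Apply induction after each of them.

For (ii), extend $\phi$ to $Q$ while $z$ is uncoloured, using Lemma~\ref{lem:extend}. At most $d_Q(z)$ colours of $L_\phi(z)$ conflict with this extension, and no other colour blocks $Q$. For the second bound, the reduction above lets us assume that $Q$ is a GDP-tree with no saved vertex, all of whose non-cut vertices are adjacent to $z$. Let $B$ be an end-block of $Q$, or $Q$ itself if it has no cut vertex. For a non-cut vertex $u\in B$, the previous paragraph gives $n\le d_Q(u)+1$. This is at most $7$ unless $B$ is a clique with at least eight vertices, in which case it equals $|B|\le d_U(z)+1$.
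\end{proof}

\section{A square-root upper bound}\label{sec:minor}

This section completes the proof of Theorem~\ref{thm:minor}. Let $G\in\cG_{s,t,h}$. We use two extremal results. By Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason84}, there is an integer $\beta=O(h\sqrt{\log h})$ such that every minor $F$ of $G$ has at most $\beta|V(F)|$ edges. Thomason~\cite{Thomason07} also proved that a bipartite graph with parts $U$ and $A\ne\varnothing$ and at least $(s-1)|U|+4^{s+1}s!\,t|A|$ edges has a $K_{s,t}$ minor. Put $c=4^{s+1}s!\,s$. As noted in~\cite{ZZZ}, it follows that
\begin{equation}\label{eq:thomason}
 e(F)\le ct|A|
\end{equation}
for every bipartite minor $F$ of $G$ with parts $U,A$ in which all vertices of $U$ have degree at least $s$. Set
\[
 D_1=12\beta^2,\qquad D_2=2sct,\qquad k=\bigl\lfloor D_1+2h\sqrt{D_1D_2}\bigr\rfloor+1.
\]
Then $s\le k\le C_s(h^2\log h)\sqrt t$ for a suitable $C_s$. By Lemma~\ref{lem:few}, we may assume that there are at least $s$ high vertices.

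Let $\cQ$ be the set of components of the subgraph induced by the low vertices. Each has at least $s$ neighbours. For a set $A$ of high vertices, let $\cQ_i(A)$ be the set of $Q\in\cQ$ with $|N(Q)\setminus A|=i$.

\begin{lemma}\label{lem:one-outside}
Every nonempty set $A$ of high vertices satisfies
\[
 \sum_{Q\in\cQ_1(A)}|N(Q)\cap A|\le sct|A|.
\]
\end{lemma}
\begin{proof}
For a component $J$ of $G-A$, obtain $J^\circ$ by deleting all members of $\cQ_1(A)$ contained in $J$. Each deleted set has exactly one neighbour in $G-A$, and this neighbour is high. So $J^\circ$ is nonempty, connected, and adjacent to each deleted set.

If $|A|<s-1$, then $\cQ_1(A)$ is empty. If $|A|=s-1$, then $J=G-A$ is connected. Every member of $\cQ_1(A)$ is then adjacent to $J^\circ$ and to each vertex of $A$, so $|\cQ_1(A)|<t$, which suffices.

Now let $|A|\ge s$. Contracting the members with at least $s$ neighbours in $A$ and applying~\eqref{eq:thomason} shows that they contribute at most $ct|A|$ to the sum. Call the other members \emph{short}. Each has exactly $s-1$ neighbours in $A$.

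Every component $J$ of $G-A$ has $s$ distinct neighbours in $A$, and each short member in $J$ misses one of them. Hence some $a_J\in N(J)$ is missed by at least a $1/s$ fraction of the short members in $J$. The vertex $a_J$ is adjacent to $J^\circ$ or to a member $Q_J\subseteq J$ of $\cQ_1(A)$. Contract $J^\circ$ into $a_J$, together with $Q_J$ if necessary, and do this for all $J$. Each short member in $J$ that missed $a_J$ is untouched and now has $s$ neighbours in $A$. By~\eqref{eq:thomason}, there are at most $ct|A|/s$ such members in total. So there are at most $ct|A|$ short members, and they contribute at most $(s-1)ct|A|$.
\end{proof}

Given an ordering of the high vertices, say that $Q\in\cQ$ has \emph{type} $(y,z)$ if $z$ is the last vertex of $N(Q)$ and $y$ is the second last.

\begin{lemma}\label{lem:order}
The high vertices can be ordered so that, for every high vertex $v$,
\begin{enumerate}[label=\textup{(\roman*)}]
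\item $v$ has at most $D_1$ earlier neighbours;
\item there are at most $D_1$ vertices $y$ such that some member of $\cQ$ has type $(y,v)$;
\item $v$ is the second last neighbour of at most $D_2$ members of $\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build the ordering from its end. Let $A\ne\varnothing$ be the set of high vertices not yet placed. Go through the members of $\cQ_0(A)$, and assign to each a pair of its neighbours not assigned before, whenever there is one. Let $\cQ'$ be the set of members that receive a pair, and let $\Gamma$ be the graph on $A$ formed by these pairs. The neighbourhood of every other member of $\cQ_0(A)$ is a clique of $\Gamma$.

Since $\Gamma$ is a minor of $G$, we have $|\cQ'|=e(\Gamma)\le\beta|A|$. Contracting the members of $\cQ'$ gives
\[
 \sum_{Q\in\cQ'}|N(Q)|\le\beta(|A|+|\cQ'|)\le\beta(\beta+1)|A|.
\]
For $v\in A$, put
\[
 p(v)=d_A(v)+d_\Gamma(v)+|\{Q\in\cQ':v\in N(Q)\}|,\qquad
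 q(v)=|\{Q\in\cQ_1(A):v\in N(Q)\}|.
\]
The average of $p$ is at most $4\beta+\beta(\beta+1)\le D_1/2$. The average of $q$ is at most $D_2/2$ by Lemma~\ref{lem:one-outside}. So some $v\in A$ has $p(v)\le D_1$ and $q(v)\le D_2$. Place it last in $A$. However $A-v$ is ordered, $p(v)$ bounds the numbers in (i) and (ii), and $q(v)$ bounds the number in (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Only the upper bound remains. Put $\tau=h\sqrt{D_2/D_1}$ and colour the high vertices in the order of Lemma~\ref{lem:order}.

Suppose $v$ is next. For each later vertex $z$, let $R_{vz}\subseteq L(v)\times L(z)$ be the set of extensions of the current colouring to $\{v,z\}$ that block some member of type $(v,z)$. As $\omega_Q\le h-1$, Lemma~\ref{lem:count} gives $\sum_z|R_{vz}|\le D_2h^2$. Call a colour of $v$ \emph{dangerous} if, for some $z$, it lies in more than $\tau$ pairs of $R_{vz}$. There are at most $D_2h^2/\tau$ dangerous colours.

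We choose a colour for $v$ that is not dangerous, is compatible with the earlier neighbours of $v$, and blocks no member whose last neighbour is $v$. No earlier vertex $y$ has a dangerous colour, so the members of type $(y,v)$ together exclude at most $\tau$ colours. The total number of excluded colours is therefore at most
\[
 D_2h^2/\tau+D_1+D_1\tau=D_1+2h\sqrt{D_1D_2}<k.
\]
The resulting colouring of the high vertices blocks no member of $\cQ$, and so extends to $G$.
\end{proof}

\section{The Heawood upper bound}\label{sec:surface}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:lower-surface} and the next result, which applies to every surface.

\begin{theorem}\label{thm:upper}
There is a constant $k_0$ such that $\dpd(\cG_\Sigma)\le\max\{H(g),k_0\}$ for every surface $\Sigma$ of Euler genus $g$.
\end{theorem}

Throughout this section, $G\in\cG_\Sigma$, $k\ge H(g)$, and $k$ is sufficiently large. Asymptotic notation refers to $k\to\infty$, with absolute implied constants, and logarithms are natural. We fix a DP-cover as in Section~\ref{sec:count}. By Lemma~\ref{lem:few}, we may assume that there are at least three high vertices.

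The inequality $k\ge H(g)$ gives $6g<(k-2)(k-3)$. By Euler's formula, every graph $F$ that embeds in $\Sigma$ therefore satisfies
\begin{equation}\label{eq:euler}
 2e(F)<6|V(F)|+(k-6)(k+1)<6|V(F)|+k^2.
\end{equation}
If $F$ is bipartite, then also $e(F)\le2(|V(F)|+g)$.

\subsection{Reduction to a small core}

\begin{lemma}\label{lem:core}
Let $R$ be a set of at most $2k$ vertices, and let $A_0$ consist of $R$ and all high vertices. There is a set $A$ with $R\subseteq A\subseteq A_0$ and $|A|\le17k$ such that the family $\cQ$ of components $Q$ of $G-A_0$ with $N(Q)\subseteq A$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\cQ|=O(k^2)$, and every member of $\cQ$ has at least three neighbours.
\item If some colouring of $A$ blocks no member of $\cQ$, then $G$ has a colouring.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $A\subseteq A_0$, define $\cQ(A)$ as in the statement. Its members have at least three neighbours, since $|A_0|\ge3$. Contracting them and using the bipartite bound gives $\sum_{Q\in\cQ(A)}|N(Q)|\le2(|A|+|\cQ(A)|+g)$. Hence
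\[
 3|\cQ(A)|\le\sum_{Q\in\cQ(A)}|N(Q)|\le6|A|+k^2.
\]
Thus (i) holds once $|A|\le17k$.

Property (ii) holds for $A=A_0$. Suppose it holds for a set $A\supseteq R$ with $|A|>17k$. Let $U$ be the union of the $8$-vertex cliques of $G-A_0$. By~\eqref{eq:euler}, $7|U|\le6|U|+k^2$, so $|U|\le k^2$. For $z\in A$, put
\[
 p(z)=d_{A\cup U}(z)+7\,|\{Q\in\cQ(A):z\in N(Q)\}|.
\]
Then
\[
 \sum_{z\in A}p(z)\le6(|A|+k^2)+k^2+7(6|A|+k^2)=48|A|+14k^2<k(|A|-2k).
\]
So some $z\in A\setminus R$ has $p(z)<k$. This vertex is high. Given a colouring of $A-z$ that blocks no member of $\cQ(A-z)$, Lemma~\ref{lem:count}(ii) shows that at most $p(z)$ colours of $z$ conflict with it or block a member of $\cQ(A)$. Hence (ii) holds for $A-z$. Repeat until $|A|\le17k$.
\end{proof}

Let $A,\cQ$ be as in Lemma~\ref{lem:core}, and let $K\subseteq A$ and $\cQ'\subseteq\cQ$. Apply~\eqref{eq:euler} to the disjoint union of $K$ and one maximum clique from each member of $\cQ'$. This gives
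\begin{equation}\label{eq:cliques}
 \sum_{Q\in\cQ'}w_Q(w_Q-7)\le k^2+6|K|-2e(K).
\end{equation}
Since $\omega_Q^2\le2w_Q(w_Q-7)+49$, we obtain
\begin{equation}\label{eq:squares}
 \sum_{Q\in\cQ'}\omega_Q^2\le2\bigl(k^2+6|K|-2e(K)\bigr)+49|\cQ'|.
\end{equation}
In particular, $\sum_{Q\in\cQ}\omega_Q^2=O(k^2)$.

Put $\theta=k^{-1/100}$. A nonempty vertex set is \emph{dense} if it induces a subgraph of minimum degree at least $(1-\theta)k$. The proof now divides according to whether such a set exists.

\subsection{Graphs with no dense set}

\begin{lemma}\label{lem:sparse}
If $G$ has no dense set, then $G$ has a colouring.
\end{lemma}
\begin{proof}
Take $A,\cQ$ from Lemma~\ref{lem:core} with $R=\varnothing$, so that all vertices of $A$ are high. Put $\eta=\theta/8$. Call $Q\in\cQ$ \emph{big} if $\omega_Q\ge\theta^5k$, and \emph{small} otherwise. The number $b$ of big members is $O(\theta^{-10})=O(k^{1/10})$. We colour $A$ at random in two phases.

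The first phase builds a colouring $\phi$ of some vertices of $A$ and some vertices of big members. For a big member $Q$, let $Q'$ be its uncoloured part. Call $Q$ \emph{open} if $Q'$ has no saved vertex and $N(Q)$ has an uncoloured vertex. Starting from the empty colouring, apply the following steps as long as possible, choosing among the available steps by a fixed rule.
\begin{enumerate}[label=(\alph*)]
\item If $Q$ is open and a non-cut vertex $u$ of $Q'$ has no uncoloured neighbour in $A$, colour $u$ from $L_\phi(u)$.
\item If $Q$ is open and a vertex $u\in Q'$ with $d_\phi(u)\le(1-2\eta)k$ has an uncoloured neighbour $x\in A$, give $x$ a uniformly random colour from $L_\phi(x)$.
\end{enumerate}
We abort if step (b) is performed $\lfloor\eta k\rfloor$ times.

At all times $Q'$ is connected, and no coloured vertex of $Q$ has an uncoloured neighbour in $A$. In step (a), some vertex of $Q'$ other than $u$ has an uncoloured neighbour in $A$. Hence $d_\phi(u)\ge1$ and the step can be carried out. In step (b) we have $|L_\phi(x)|\ge(1-\eta)k$ and $|L_\phi(u)|\le(1-2\eta)k$, so $u$ becomes saved with probability at least $\eta$. A member that ceases to be open never becomes open again. The expected number of steps (b) is therefore at most $b/\eta$, and we abort with probability at most $b/(\eta\lfloor\eta k\rfloor)=o(\theta)$.

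Suppose the first phase ends without aborting, and let $X$ be the set of coloured vertices of $A$. From now on, $\phi$, $Q'$ and the word ``open'' refer to this moment.

\begin{claim}\label{clm:removable}
Every nonempty $Y\subseteq A\setminus X$ contains a vertex $z$ with
\[
 d_Y(z)+\sum_Qd_Q(z)<(1-2\eta)k,
\]
where the sum is over the open members $Q$ with $N(Q)\subseteq X\cup Y$.
\end{claim}
\begin{proof}
Suppose not. Let $F$ be the graph induced by $Y$ and the sets $Q'$ of these members. Let $T$ be the set of vertices of $F-Y$ with no neighbour in $Y$, and put $S=V(F)\setminus T$. Since (a) does not apply, every vertex of $T$ is a cut vertex of its set $Q'$. Since (b) does not apply, and by our supposition on $Y$, every vertex of $S$ has degree at least $(1-2\eta)k$ in $F$. We show that $S$ is dense.

For a set $Q'$ meeting $T$, consider the tree that records the incidences between all vertices and all blocks of $Q'$. Its leaves are the non-cut vertices of $Q'$, which lie in $S$. In a tree with $p$ leaves, the degrees that are at least three sum to at most $3p$. A vertex of degree at least three in $Q'$ lies in at least three blocks, or in a block with at least three vertices. Consequently, at most $3|S|$ vertices of $T$ have degree at least three in $F$. Every other vertex of $T$ has degree two, and both its edges are bridges of $Q'$. Suppressing these vertices gives a simple graph with at most $4|S|$ vertices and with the same degrees on $S$. By~\eqref{eq:euler}, $(1-2\eta)k|S|\le24|S|+k^2$, so $|S|\le(1+3\eta)k$.

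Let $v\in S$ have $\lambda\ge1$ neighbours in $T$. Then $v$ lies in some $Q'$. For each such neighbour $w$, choose an end-block of $Q'$ whose non-cut vertices are separated from $v$ by $w$. These $\lambda$ blocks are distinct, and their non-cut vertices form disjoint nonempty subsets of $S\setminus Y$. Thus $|Y|\le|S|-\lambda$, and one of the blocks has at most $|S|/\lambda$ non-cut vertices. A non-cut vertex of that block has degree at most $|Y|+|S|/\lambda$ in $F$. Hence
\[
 (1-2\eta)k\le(1+3\eta)k-\lambda+2k/\lambda,
\]
which forces $\lambda\le6\eta k$. So $S$ has minimum degree at least $(1-8\eta)k=(1-\theta)k$, a contradiction.
\end{proof}

For the second phase, erase the colours outside $A$. Order $A\setminus X$ from its end by repeated use of Claim~\ref{clm:removable}, and colour it in this order. Each vertex $z$ receives a uniformly random colour among those that are compatible with the earlier colours and block no open member. By Claim~\ref{clm:removable} and Lemma~\ref{lem:count}(ii), it has at least $k-|X|-(1-2\eta)k\ge\eta k$ choices. Let $\psi$ be the resulting colouring of $A$.

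Fix $Q\in\cQ$, and condition on the process up to the first moment at which exactly three vertices of $N(Q)$ are uncoloured. Apply Lemma~\ref{lem:count} to the colours then present in $A$. At most $(\omega_Q+2)^3$ colourings of these three vertices lead to $Q$ being blocked. In either phase, each vertex of $A$ is coloured uniformly from at least $\eta k$ choices. So the probability that $\psi$ blocks some small member is at most
\[
 \sum_{Q\text{ small}}\frac{(\omega_Q+2)^3}{(\eta k)^3}
 =O\left(\frac{\theta^5k\cdot k^2}{\theta^3k^3}\right)=O(\theta^2).
\]

Now let $Q$ be big. If $Q$ is open, then $\psi$ does not block it. The same holds if $Q'$ has a saved vertex, because $\psi\cup\phi$ is a colouring and Lemma~\ref{lem:extend} extends it to $Q'$. Thus $Q$ can be blocked only if all of $N(Q)$ is coloured in the first phase, where there are always at least $(1-\eta)k$ choices. No clique is dense, so $\omega_Q+2\le(1-\theta)k+3$. By~\eqref{eq:cliques}, the sum of $(\omega_Q+2)^2$ over the big members is at most $k^2+O(bk)$. Hence some big member is blocked with probability at most
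\[
 \sum_{Q\text{ big}}\frac{(\omega_Q+2)^3}{(1-\eta)^3k^3}
 \le\frac{1-\theta}{(1-\theta/8)^3}+O(k^{-9/10})\le1-\frac\theta2.
\]
The three failure probabilities sum to less than $1$, and Lemma~\ref{lem:core} completes the proof.
\end{proof}

\subsection{Graphs with a dense set}

We shall use the Chernoff bounds for a hypergeometric variable $Z$ with mean $\mu$~\cite[Theorem~2.10]{JLR}: for $a>0$, each of the events $Z\ge\mu+a$ and $Z\le\mu-a$ has probability at most $\exp(-a^2/(2\mu+a))$.

\begin{lemma}\label{lem:dense}
If $G$ has a dense set, then $G$ has a colouring.
\end{lemma}
\begin{proof}
Put $\eps=\theta^{1/4}$. By~\eqref{eq:euler}, a dense set has $k+O(\theta k)$ vertices, and it has at least $(1-\theta)^2k^2/2$ edges. Starting from such a set, repeatedly add a vertex with at least $0.9k$ neighbours in the current set. By~\eqref{eq:euler}, this stops after $O(\theta k)$ additions. The final set $K_0$ satisfies
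\[
 |K_0|=k+O(\theta k),\qquad
 \Lambda:=k+\max\{0,k^2-2e(K_0)\}=O(\theta k^2),
\]
and a vertex has at least $0.9k$ neighbours in $K_0$ if and only if it belongs to $K_0$. Only $O(\theta k^2)$ pairs of vertices of $K_0$ are nonadjacent.

If a subgraph of $G-K_0$ has minimum degree $d\ge7$, then applying~\eqref{eq:euler} to its union with $K_0$ gives $d(d-6)=O(\Lambda)$. Therefore
\begin{equation}\label{eq:outside}
 G-K_0\text{ is $O(\eps^2k)$-degenerate.}
\end{equation}

We next choose a high vertex $x$ and sets $P$ and $K$.

\smallskip
\emph{Case 1: $K_0$ contains a low vertex.}
Among the components of the subgraph of $G$ induced by all low vertices, let $P$ have the largest intersection with $K_0$. Choose $x\in N(P)$, in $K_0$ if possible, and put $K=(K_0\setminus P)\cup\{x\}$.

\smallskip
\emph{Case 2: every vertex of $K_0$ is high.}
Let $x$ have minimum degree in $K_0$, and put $\sigma=k-d_{K_0}(x)$, $P=\varnothing$ and $K=K_0\setminus\{x\}$. We have $\sigma\ge1$; this is clear if $|K_0|\le k$, and follows from~\eqref{eq:euler} otherwise. Since $2e(K_0)\ge(k-\sigma)^2$, we also have $\Lambda=O(\sigma k)$.

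\smallskip
Let $w$ be the number of low vertices in $K$. By the choice of $P$, each of them has at least $w$ non-neighbours among the low vertices of $K_0$. Thus $w^2=O(\theta k^2)$, that is, $w=O(\eps^2k)$. If $x\notin K_0$, then all neighbours in $K_0$ of a vertex of $P\cap K_0$ lie in $P$, and so $|K|<k$. Hence $K$ is a proper subset of $K_0$ whenever $|K|>k$.

Take $A,\cQ$ from Lemma~\ref{lem:core} with $R=K_0\cup\{x\}$. All vertices of $A\setminus R$ are high. By~\eqref{eq:outside}, $\omega_Q=O(\eps^2k)$ for all $Q\in\cQ$. The colour of $x$ will have little or no randomness, so we need a bound for the members adjacent to it.

\begin{claim}\label{clm:x}
$\displaystyle\sum_{Q\in\cQ:\,x\in N(Q)}\omega_Q^2=O(\Lambda)$.
\end{claim}
\begin{proof}
Let $q$ be the number of terms. Contract each of these members to a vertex. Keep these $q$ vertices with their edges, the vertices of $A$, and the edges of $K_0-x$. In this embedded graph, the neighbours of $x$ are the $q$ contracted vertices, which are pairwise nonadjacent. Join them by a path in their cyclic order around $x$, drawing each new edge alongside two edges at $x$. By~\eqref{eq:euler},
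\[
 2\bigl(e(K_0)-2k+3q+q-1\bigr)\le6(17k+q)+k^2.
\]
So $q=O(\Lambda)$, and the claim follows from~\eqref{eq:squares} applied to $K_0$.
\end{proof}

\emph{Shrinking $K$.}
We remove vertices other than $x$ from $K$, one at a time, until $|K|\le k$. Suppose that currently $|K|=k+a$ with $a\ge1$; we call this \emph{step $a$}. Every vertex of $K_0$ has at least $0.8k$ neighbours in $K$. Apply~\eqref{eq:euler} to $K$ together with one vertex of $K_0\setminus K$. This gives $2e(K)+1.6k<k^2+k+6a$, or
\[
 \sum_{v\in K}\bigl(k-d_K(v)\bigr)>(k-6)a+0.6k.
\]
If $x\in K$, its term is at most $0.2k$. Write $\alpha(v)=f(v)-d_K(v)$, $\alpha^+(v)=\max\{0,\alpha(v)\}$ and $\delta(v)=k-f(v)$. Then
\begin{equation}\label{eq:deficit}
 \sum_{v\in K\setminus\{x\}}\bigl(\alpha(v)+\delta(v)\bigr)\ge\frac{3ka}4.
\end{equation}

If $\sum_{v\in K\setminus\{x\}}\alpha^+(v)\ge ka/4$, choose $v\in K\setminus\{x\}$ at random with probability proportional to $\alpha^+(v)$. Record $\ell(v)=\alpha(v)\ge1$, remove $v$ from $K$, and call it \emph{deferred}.

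Otherwise we use that $\delta=0$ on high vertices and $\alpha\ge0$ on low vertices. By~\eqref{eq:deficit}, the sum of $\delta-\alpha$ over the low vertices of $K$ is at least $ka/4$. There are only $O(\eps^2k)$ of them, so some low vertex $u\in K$ has $\delta(u)-\alpha(u)\ge a/\eps$. Remove such a vertex from $K$ and call it \emph{discarded}. It has at most $a+\alpha(u)+\delta(u)$ non-neighbours in $K$, and $f(u)\ge0.9k$. Hence, now and after all later steps,
\begin{equation}\label{eq:discard}
 1/\eps\le\delta(u)\le0.1k,\qquad |K\setminus N(u)|\le3\delta(u).
\end{equation}

\emph{The random colouring.}
From now on $K$ denotes the final set. If $|K|<k$, then no step took place, and we pad $K$ to size $k$ with isolated dummy vertices. These are regarded as high and have lists of size $k$. We assign the positions $1,\ldots,k$ to the vertices of $K$. In Case~1, $x$ takes position $1$. The low vertices take consecutive positions starting from $\lceil k/2\rceil$. The other vertices, called \emph{ordinary}, take the remaining $k-O(\eps^2k)$ positions uniformly at random.

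We colour $K$ in order of position, then the deferred vertices in the reverse order of their removal, then $x$ in Case~2, and finally $A\setminus R$ in a fixed order in which each vertex has $O(\eps^2k)$ earlier neighbours in $A\setminus R$. Such an order exists by~\eqref{eq:outside}. In Case~1, $x$ receives a fixed colour that saves one of its neighbours in $P$; one exists because $|L(x)|=k$. Every other choice is made uniformly at random from the current list $L_\phi(v)$. The set $P$ and the discarded vertices stay uncoloured.

When $v$ is coloured at random, it has at least $\ell(v)$ choices. Here $\ell(v)$ is the recorded number if $v$ is deferred, and otherwise
\[
 \ell(v)=\begin{cases}
 k+1-p,&\text{if $v$ is ordinary and has position $p$},\\
 k/20,&\text{if $v$ is a low vertex of $K$, or $v\in A\setminus R$},\\
 \sigma,&\text{if $v=x$ in Case 2}.
 \end{cases}
\]
For the middle line, a low vertex of $K$ has at least $0.9k$ colours and position at most $0.6k$, while a vertex of $A\setminus R$ has at most $0.9k+O(\eps^2k)$ earlier neighbours. In particular, the procedure never gets stuck.

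\begin{claim}\label{clm:saved}
With probability $1-o(1)$, every discarded vertex is saved.
\end{claim}
\begin{proof}
Condition on the outcome of the shrinking. Let $u$ be discarded, and put $\delta=\delta(u)$. By~\eqref{eq:discard}, the expected number of ordinary non-neighbours of $u$ in the first $\lfloor k/10\rfloor$ positions is at most $\delta/3$. So, with probability $1-e^{-\Omega(\delta)}$, these positions hold at most $\delta/2$ non-neighbours of $u$, counting $x$ if necessary. Condition on such an assignment of positions. At least $k/25$ of these positions hold ordinary neighbours of $u$.

Let $v$ be one of these neighbours, in position $p$. If $u$ is not yet saved when we come to $v$, then
\[
 |L_\phi(u)|=d_\phi(u)\le k-\delta-(p-1-\delta/2)\le|L_\phi(v)|-\delta/2.
\]
Thus the colour of $v$ saves $u$ with probability at least $\delta/(2k)$. Altogether, $u$ remains unsaved with probability at most
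\[
 e^{-\Omega(\delta)}+\Bigl(1-\frac\delta{2k}\Bigr)^{k/25}=e^{-\Omega(\delta)}.
\]
Since $\delta\ge k^{1/400}$ and fewer than $k$ vertices are discarded, the claim follows.
\end{proof}

For $Z\subseteq A\setminus\{x\}$, let $\Pi(Z)=\prod_{v\in Z}1/\ell(v)$ if the procedure colours all of $Z$, and $\Pi(Z)=0$ otherwise. This number is determined by the shrinking and the positions. Conditioned on these, any prescribed colouring of $Z$ occurs with probability at most $\Pi(Z)$. Put $\rho=7(\log k)/k$.

\begin{claim}\label{clm:spread}
If $Z\subseteq A\setminus\{x\}$ and $|Z|\le\eps k$, then $\mathbb E\,\Pi(Z)\le\rho^{|Z|}$.
\end{claim}
\begin{proof}
Each coloured vertex of $Z$ has one of the following fates: it is deferred at a given step $a$; it is ordinary and has a given position $p$; or it is covered by the middle line in the definition of $\ell$. Prescribe a fate for each vertex of $Z$, and consider the contribution of this event to $\mathbb E\,\Pi(Z)$. We may assume that the prescribed steps are distinct, and likewise the prescribed positions.

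A vertex of the third kind contributes a factor $20/k$. Conditioned on the shrinking, any $j\le\eps k$ given ordinary vertices take $j$ given positions with probability at most $(2/k)^j$. So a vertex with position $p$ contributes at most $2/(k(k+1-p))$. Finally, consider the variable that equals $1/\ell(v)$ if $v$ is deferred at step $a$, and $0$ otherwise. Conditioned on the preceding steps, its expectation is at most $4/(ka)$, since $v$ is deferred with probability at most $4\alpha^+(v)/(ka)$. These bounds multiply, by successive conditioning. Summing over all choices of fates gives
\[
 \mathbb E\,\Pi(Z)\le\left(\sum_{a=1}^k\frac4{ka}+\sum_{p=1}^k\frac2{k(k+1-p)}+\frac{20}k\right)^{|Z|}\le\rho^{|Z|}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:narrow}
With probability $1-o(1)$, no $Q\in\cQ$ with $|N(Q)|\le\eps k$ is blocked.
\end{claim}
\begin{proof}
Write $r=|N(Q)|\ge3$ and $\omega=\omega_Q$. We have $(\omega+r)\rho\le1/2$, $\omega+r\le\omega r$ and $r^32^{-r}=O(1)$. By Lemma~\ref{lem:count} and Claim~\ref{clm:spread}, the probability that $Q$ is blocked is therefore at most
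\[
 \begin{cases}
 (\omega+r)^r\rho^r=O(\omega^3\rho^3),&\text{if $x\notin N(Q)$},\\[2pt]
 (\omega+r)^{r-1}\rho^{r-1}=O(\omega^2\rho^2),&\text{if $x\in N(Q)$ in Case 1},\\[2pt]
 (\omega+r)^r\rho^{r-1}/\sigma=O(\omega^3\rho^2/\sigma),&\text{if $x\in N(Q)$ in Case 2}.
 \end{cases}
\]
In the second line, Lemma~\ref{lem:count} is applied after $x$ has received its fixed colour.

Recall that $\omega=O(\eps^2k)$ and $\sum_{Q\in\cQ}\omega_Q^2=O(k^2)$. So the first bounds sum to $O(\eps^2k^3\rho^3)=O(\eps^2\log^3k)$. By Claim~\ref{clm:x}, the second sum to $O(\Lambda\rho^2)=O(\theta\log^2k)$. The third sum to $O(\eps^2k\Lambda\rho^2/\sigma)=O(\eps^2\log^2k)$, as $\Lambda=O(\sigma k)$ in Case~2. All three sums are $o(1)$.
\end{proof}

\begin{claim}\label{clm:wide}
With probability $1-o(1)$, no $Q\in\cQ$ with $|N(Q)|>\eps k$ is blocked.
\end{claim}
\begin{proof}
Again write $r=|N(Q)|$ and $\omega=\omega_Q$. Condition on the shrinking. We may assume that all of $N(Q)$ will be coloured.

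If $Q$ has at least three neighbours in $A\setminus R$, then its last three neighbours have at least $k/20$ choices each. By Lemma~\ref{lem:count}, it is blocked with probability $O(\omega^3/k^3)$. These bounds sum to $O(\eps^2)$.

Otherwise $Q$ has at most three neighbours outside $K_0$. As $Q$ is disjoint from $K_0$, each of its vertices then has at most $0.9k+3$ neighbours in $N(Q)$. Let $r'$ be the number of ordinary vertices in $N(Q)$. There are $O(\theta k)$ deferred vertices and $O(\eps^2k)$ low vertices in $K$, so $r-r'=O(\eps^2k)$. Put $m(i)=\min\{i,0.91k\}$. By Lemma~\ref{lem:count}(i) with $\Delta=0.9k+3$, the number of colourings of $N(Q)$ that block $Q$ is at most
\[
 \prod_{i=1}^rm(\omega-1+i)\le k^{r+\omega-r'}\prod_{i=1}^{r'}m(i)=e^{o(r)}\prod_{i=1}^{r'}m(i).
\]
Here we used $\eps^2k\log k=o(\eps k)$.

Let $\ell_1<\dots<\ell_{r'}$ be the values of $\ell$ on the ordinary vertices of $N(Q)$. They are distinct positive integers, so $\ell_i\ge i\ge m(i)$. The expected number of them that are at least $0.95k$ is $(0.05+o(1))r'$. With probability $1-e^{-\Omega(r)}$, this number is at least $r'/40$. Conditioned on any such assignment of positions, $Q$ is blocked with probability at most
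\[
 e^{o(r)}\prod_{i=1}^{r'}\frac{m(i)}{\ell_i}\le e^{o(r)}\Bigl(\frac{91}{95}\Bigr)^{r'/40}=e^{-\Omega(r)}.
\]
Since $r>\eps k$ and $|\cQ|=O(k^2)$, these probabilities sum to $o(1)$.
\end{proof}

By Claims~\ref{clm:saved}, \ref{clm:narrow} and~\ref{clm:wide}, there is an outcome in which every discarded vertex is saved and no member of $\cQ$ is blocked. The members of $\cQ$ are pairwise nonadjacent, and each is contained in $P$ or disjoint from it. First colour the members disjoint from $P$. If all neighbours of such a member are coloured, this is possible because it is not blocked; otherwise we use Lemma~\ref{lem:extend}. Next, in Case~1, colour $P$ by Lemma~\ref{lem:extend}, using its saved vertex. Finally, colour the discarded vertices one at a time, which is possible because they are saved.

We have coloured a set that contains $A$ and every member of $\cQ$. The restriction of this colouring to $A$ therefore blocks no member of $\cQ$, and Lemma~\ref{lem:core} gives a colouring of $G$.
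\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $k_0$ so that the estimates of this section hold for all $k\ge k_0$. They involve $\Sigma$ only through the inequality $k\ge H(g)$, so $k_0$ is an absolute constant. Put $k=\max\{H(g),k_0\}$. By Lemmas~\ref{lem:few}, \ref{lem:sparse} and~\ref{lem:dense}, every $G\in\cG_\Sigma$ is degree-truncated DP-$k$-colourable.
\end{proof}

\end{document}
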